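\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Existence and no-hair theorems for nonabelian\\ Kaluza-Klein black holes with squashed horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $d=5$ Einstein-Yang-Mills theory has black holes with squashed horizons and nonabelian hair. For all values of the couplings, the NUT parameter $n$, the asymptotic Higgs field $H_0\neq0$ and the horizon radius, the mass within the symmetric ansatz is minimized by a smooth nonextremal black hole. This solution has hair in an explicit parameter region, which includes a new sector with $nH_0<0$. We also show that hair occurs, for some coupling and horizon radius, if and only if $2nH_0<1$, and we bound the radius of a hairy horizon.
\end{abstract}

\section{Introduction}

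Five dimensional gravity with one compact direction allows more than one kind of asymptotics. The circle can be a direct factor, as for a black string, or it can be twisted over the sphere at infinity, as for the Gross-Perry-Sorkin monopole \cite{GPS}. The simplest black holes of the second kind have a squashed $S^3$ as their horizon. They are known in closed form in vacuum \cite{DM} and with a Maxwell field \cite{IM}.

With nonabelian fields, the available results are numerical. The SU(2) Einstein-Yang-Mills (EYM) theory has vortices \cite{Volkov} and black strings \cite{Hartmann,BHR}. Brihaye and Radu \cite{BR} found squashed black holes by switching on a NUT parameter $n$ in these strings. They took $nH_0>0$, where $H_0$ is the asymptotic value of the gauge potential along the circle. In the cases they examined, the branches end at a maximal $n$ and at a maximal horizon radius $r_h$. Later work with these asymptotics has considered other matter, such as scalar fields \cite{BHNR}. To our knowledge, neither the existence of the solutions of \cite{BR} nor these limits on their parameters has been proved.

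Proofs are available for some $d=4$ systems, including coloured black holes \cite{SWY} and the weakly gravitating BPS monopole \cite{Oliynyk}. A natural nonperturbative approach is to minimize the mass functional of van Nieuwenhuizen, Wilkinson and Perry \cite{NWP}. However, Lee, Nair and Weinberg \cite{LNW} observed that its minimizing sequences can degenerate to an extremal horizon.

In this paper we show that this degeneration never happens for the squashed black holes. Within the ansatz of \cite{BR}, with $n>0$ and $H_0\ne0$, we obtain four results.
\begin{enumerate}
\item For all parameter values there is a smooth nonextremal black hole of least mass (Theorem \ref{T1}).
\item It has nonabelian hair when an explicit inequality holds (Theorem \ref{T2}). This covers part of the range explored numerically in \cite{BR}, and also gives solutions with $H_0<0$.
\item There is no hair if $2nH_0\geq1$, whatever the couplings and the horizon radius. Every nonzero value $2nH_0<1$ is attained by hairy black holes (Theorem \ref{T3}).
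\item The horizon radius of a hairy solution has an explicit upper bound (Theorem \ref{T4}).
\end{enumerate}
The nonexistence statements make no assumption on the monotonicity or the nodes of the fields.

\section{The model}

\subsection{The action principle}

The bulk action is
\begin{equation}
I_5=\int d^5x\sqrt{-g}\,\Big(\frac{R}{16\pi G}-\frac12{\rm Tr}\,F_{MN}F^{MN}\Big),
\end{equation}
with gauge group SU(2) and gauge coupling $g$. The reduced equations contain the couplings only through
\[
\kappa=4\pi G/g^2>0 .
\]
The dimensionless coupling of \cite{BR} is $\alpha=\sqrt\kappa\,|H_0|$.

\subsection{The ansatz and field equations}

Following \cite{BR}, we set $a=2/\sqrt3$, $z=e^{a\psi}$, $N=1-2m/r$ and
\begin{align}
ds_5^2&=\frac1z\Big(-N\sigma^2dt^2+\frac{dr^2}{N}+r^2d\Omega_2^2\Big)+z^2\Big(dx^5+4n\sin^2\frac\theta2\,d\varphi\Big)^2,\\
A&=\frac1{2g}\Big\{w\tau_1d\theta+(\cos\theta\,\tau_3+w\sin\theta\,\tau_2)d\varphi+H\tau_3\Big(dx^5+4n\sin^2\frac\theta2\,d\varphi\Big)\Big\}.\nonumber
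\end{align}
All functions depend only on $r$, and $x^5$ has period $8\pi n$. The symmetry $(n,H)\to(-n,-H)$ lets us take $n>0$, after which the sign of $H$ matters. We write
\[
\phi=(\psi,w,H),\qquad h=2nH,\qquad u=1-h,\qquad q=w^2-u,
\]
and define, term by term,
\begin{align}
K&=K_\psi+K_w+K_H=\frac{r^2\psi'^2}{2}+\kappa zw'^2+\frac{\kappa r^2H'^2}{2z^2},\\
U&=U_n+U_w+U_H=\frac{n^2z^3}{2r^2}+\frac{\kappa zq^2}{2r^2}+\frac{\kappa w^2H^2}{z^2}.\nonumber
\end{align}
The field equations derived in \cite{BR} are
\begin{align}
&m'=NK+U,\qquad \sigma'=2\sigma K/r,\label{em}\\
&(\sigma Nr^2\psi')'=a\sigma\big[3U_n+U_w-2U_H+N(K_w-2K_H)\big],\label{ep}\\
&(\sigma Nzw')'=\sigma w\big(zq/r^2+H^2/z^2\big),\label{ew}\\
&(\sigma Nr^2H'/z^2)'=2\sigma\big(w^2H/z^2+nzq/r^2\big).\label{eH}
\end{align}
The last three are the Euler-Lagrange equations of $\sigma(NK+U)$ at fixed $\sigma,N$. Put
\[
V=U_n+U_w,\quad P=NK-U,\quad f=\sigma^2N,\quad \mu=\frac{r^2f'}{2\sigma}=\frac{\sigma r}{2}(1-N+2P).
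\]
Then (\ref{em}) and the energy identity for this Lagrangian give
\begin{equation}\label{id}
\begin{gathered}
(\sigma rN)'=\sigma(1-2U),\qquad \mu'=2\sigma(V+NK_w),\\
rP'=2V-2N(K_\psi+K_H)-\frac{2K\mu}{\sigma r}.
\end{gathered}
\end{equation}

We also use the five dimensional proper distance $s$, lapse $\Lambda$ and radii $b,c$:
\[
ds=\frac{dr}{\sqrt{zN}},\qquad \Lambda^2=\frac fz,\qquad b^2=\frac{r^2}{z},\qquad c=2nz .
\]
In these variables the gauge field energy is
\begin{equation}\label{en}
\begin{gathered}
\sigma\big[N(K_w+K_H)+U_w+U_H\big]dr=\frac{\kappa}{4n}\Lambda\,{\cal E}\,ds,\\
{\cal E}=2cw_s^2+\frac{b^2h_s^2}{c}+\frac{2w^2h^2}{c}+\frac{cq^2}{b^2}.
\end{gathered}
\end{equation}
The Chern-Simons function ${\cal C}=u^2+2w^2h$ has ${\cal C}_s=4whw_s+2qh_s$. This gives the usual Bogomolny inequality ${\cal E}\ge|{\cal C}_s|$.

\subsection{Known solutions}

We will compare with the Einstein-Maxwell-dilaton system
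\begin{equation}\label{emd}
K=\tfrac12r^2\chi'^2,\qquad U=V=\frac{Q^2e^{2\lambda\chi}}{2r^2},\qquad \chi(\infty)=0,\qquad Q,\lambda>0 .
\end{equation}
Its asymptotically flat nonextremal black holes are those of \cite{GM}. They have parameters $r_+>r_->0$ with $r_+r_-=(1+\lambda^2)Q^2$, and their horizon radius and mass are
\begin{equation}\label{gm}
r_h=r_+\Big(1-\frac{r_-}{r_+}\Big)^{\frac{\lambda^2}{1+\lambda^2}},\qquad
M_\lambda(Q,r_h)=\frac12\Big(r_++\frac{1-\lambda^2}{1+\lambda^2}\,r_-\Big).
\end{equation}
To see that there are no others, let $x=\int_{r_h}^r\sigma\,dr$, $\mu_h=\mu(r_h)$ and $y=x/(x+2\mu_h)$. The equations give $r^2f=x(x+2\mu_h)$, $f=ye^{2\chi/\lambda}$ and
\[
(y\chi_y)_y=\frac{\lambda Q^2}{4\mu_h^2}\,e^{2(\lambda+1/\lambda)\chi}.
\]
The solutions regular at $y=0$ have $e^{-(\lambda+1/\lambda)\chi}=(r_+-r_-y)/2\mu_h$, and $\chi(\infty)=0$ fixes $2\mu_h=r_+-r_-$.

By (\ref{gm}), $M_\lambda$ is strictly increasing in $r_h$, and
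\begin{equation}\label{gm2}
M_\lambda>\frac{Q}{\sqrt{1+\lambda^2}},\qquad \frac{\partial M_{\sqrt3}}{\partial (Q^2)}=\frac1{2r_+}\geq\frac{1}{2\sqrt{r_h^2+6Q^2}} .
\end{equation}
The last inequality follows from $r_+^2-4Q^2=(r_h^4r_+^2)^{1/3}\le(2r_h^2+r_+^2)/3$.

The case $\lambda=\sqrt3$, $Q=n$, $\chi=\psi$ is the vacuum squashed black hole. In terms of a coordinate $\rho\geq\rho_h=r_+-r_-$ it reads
\begin{equation}\label{vac}
\Lambda^2=1-\frac{\rho_h}{\rho},\quad b^2=\rho(\rho+r_-),\quad c^2=\frac{4n^2\rho}{\rho+r_-},\quad ds^2=\frac{\rho+r_-}{\rho\Lambda^2}\,d\rho^2 .
\end{equation}

\subsection{Boundary conditions}

By a \emph{black hole} we mean a solution of (\ref{em})--(\ref{eH}) which is smooth on $[r_h,\infty)$, where $r_h>0$. We require $\sigma>0$, $N(r_h)=0<N'(r_h)$, $N>0$ for $r>r_h$, and
\begin{equation}
\phi\to(0,0,H_0),\qquad \sigma\to1,\qquad m\to M<\infty\qquad(r\to\infty).
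\end{equation}
Throughout, $H_0\neq0$, $h_0=2nH_0$ and $u_0=1-h_0$. A black hole is \emph{hairy} if $w\not\equiv0$; otherwise its gauge field is abelian. The five dimensional mass is $8\pi nM/G$ \cite{BR}.

At large $r$ the bracket in (\ref{ew}) tends to $H_0^2$. A hairy solution therefore has $ww'<0$ there, and $w,w'$ decay exponentially. The right sides of (\ref{ep}) and (\ref{eH}) are integrable, so $r^2\psi'$ and $r^2H'$ have limits. Hence $K+U=O(r^{-2})$, the quantities $\psi$, $H-H_0$, $m-M$ are $O(1/r)$, and $\mu(\infty)=M$.

\begin{lemma}\label{L1}
Let $\bar u=\max(1,u_0)$, $\bar H=\max(|H_0|,\frac1{2n})$ and $\bar z^2=1+\frac83\kappa\bar H^2$. Every black hole satisfies
\begin{equation}\label{box}
\min(0,u_0)\le u\le\bar u,\qquad w^2\le\bar u,\qquad Z:=z^2+\tfrac43\kappa H^2\le\bar z^2 .
\end{equation}
\end{lemma}

\begin{proof}
At a maximum of a function $F$ one has $(NpF')'\le0$ for any positive $p$. This also holds at $r_h$, where $N=0<N'$. Equation (\ref{eH}) reads
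\[
(\sigma Nr^2u'/z^2)'=\sigma\big[4n^2z(u-w^2)/r^2-2w^2(1-u)/z^2\big].
\]
So $u$ has no negative minimum, and at a maximum with $u>\bar u$ we would have $w^2>u$. But (\ref{ew}) gives $w^2\le u$ at a positive maximum of $w^2$. This proves the first two bounds, and hence $|H|\le\bar H$.

Equations (\ref{ep}) and (\ref{eH}) give $(\sigma Nr^2Z'/z^2)'=\frac83\sigma(NK_w+D)$, where
\begin{equation}\label{D}
\begin{split}
D=(z\partial_z+H\partial_H)U&=\frac{z}{2r^2}\big(3n^2z^2+\kappa q^2+4\kappa nHq\big)\\
&\geq\frac{n^2z}{2r^2}\big(3z^2-4\kappa H^2\big).
\end{split}
\end{equation}
Where $Z>\bar z^2$ we have $3z^2>4\kappa H^2$, so $Z$ has no maximum there. Since $Z(\infty)<\bar z^2$, the last bound follows.
\end{proof}

\section{The solutions of least mass}

\subsection{The mass functional}

A \emph{configuration} is a pair $(R,\phi)$ with $\phi\in H^1_{\rm loc}(R,\infty)$, $\phi(\infty)=(0,0,H_0)$ and $\int_r^\infty(K+U)<\infty$ for each $r>R$. As in \cite{NWP,LNW}, we define $\sigma(r)=\exp(-\int_r^\infty2K\,dr/r)$ and
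\begin{equation}\label{M}
\begin{split}
M(R,\phi)&=\frac R2+\int_R^\infty\Big(\frac{1-\sigma}{2}+\sigma U\Big)dr\\
&=\frac{R\,\sigma(R+)}2+\int_R^\infty\sigma(K+U)\,dr .
\end{split}
\end{equation}
We allow $\sigma(R+)=0$. When $M$ is finite, define $N$ by
\begin{equation}\label{N}
\sigma rN=\int_R^r\sigma(1-2U)\,dr=2\big[M(r,\phi)-M(R,\phi)\big].
\end{equation}
Then (\ref{em}) holds and $m(\infty)=M$. If $N\geq0$, then $rN\le r-R$, so $N(R+)=0$.

These formulas involve only the functions $K$ and $U$. Suppose $N\ge0$, and let $\tilde K,\tilde U$ be a second pair on the same interval. Integrating $(\tilde\sigma m)'=\tilde\sigma[(1-N)\tilde K+NK+U]$ gives the exact relation
\begin{equation}\label{cmp}
\tilde M-M=\int_R^\infty\tilde\sigma\big[N(\tilde K-K)+\tilde U-U\big]dr .
\end{equation}

In a weak limit $\sigma$ may jump up, which raises the mass where $U>1/2$. The next lemma compensates for this by moving $R$ outwards.

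\begin{lemma}\label{L2}
Let $K_j,U_j\geq0$ be given on $(R_j,\infty)$, with $R_j\geq r_h$ and masses $M_j\to M_*<\infty$. Extend $\sigma_j$ by zero to $(r_h,\infty)$. Along a subsequence, $\sigma_j\to\bar\sigma$ pointwise, with $\bar\sigma(\infty)=1$, and $\int_r^\infty(K_j+U_j)$ stays bounded for each $r>R_0:=\inf\{\bar\sigma>0\}$.

Suppose further that $K,U\geq0$ on $(R_0,\infty)$ satisfy $U\le\liminf U_j$, and $\int_IK/r\le\liminf\int_IK_j/r$ on every compact interval $I$. Then $\vartheta=\bar\sigma/\sigma$ is nondecreasing. With $R_\xi=\inf\{\vartheta>\xi\}$, the masses $M(R_\xi)$ of $K,U$ on $(R_\xi,\infty)$ obey
\begin{equation}\label{layer}
\int_0^1M(R_\xi)\,d\xi\le M_* .
\end{equation}
\end{lemma}

\begin{proof}
The $\sigma_j$ are monotone, so Helly's theorem gives $\bar\sigma$. The first form of (\ref{M}) and Fatou's lemma give $\int(1-\bar\sigma)<\infty$. The second form gives $\sigma_j(r)\int_r^\infty(K_j+U_j)\le M_j$.

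The hypothesis on $K$ says that $\bar\sigma(r_1)/\bar\sigma(r_2)\le\sigma(r_1)/\sigma(r_2)$ for $r_1<r_2$. So $\vartheta$ is nondecreasing, with limit $1$. By Fatou's lemma,
\[
M_*\geq\frac{R_0}2+\int_{R_0}^\infty\Big(\frac{1-\vartheta\sigma}2+\vartheta\sigma U\Big)dr .
\]
Inserting $\vartheta=\int_0^1{\bf 1}_{\{\vartheta>\xi\}}\,d\xi$ gives (\ref{layer}).
\end{proof}

For a sequence of configurations, the bound on $\int_r^\infty K_j$ controls $r^{1/2}|\psi_j|$ and then $r^{1/2}|H_j-H_0|$, by the Cauchy-Schwarz inequality. Since $H_0\ne0$, the terms $K_w$ and $U_H$ then bound $w_j$ in $H^1(r,\infty)$. A subsequence thus converges on $(R_0,\infty)$, locally uniformly and weakly in $H^1_{\rm loc}$, to a configuration. As $K$ is a positive quadratic form in $\phi'$, this limit satisfies the hypotheses of the lemma.

\subsection{Existence of the ground state}

\begin{theorem}\label{T1}
For all $\kappa,n,r_h>0$ and $H_0\neq0$, the infimum of $M(R,\phi)$ over configurations with $R\geq r_h$ is attained by a black hole with horizon radius $r_h$. It can be chosen so that either $w\equiv0$, or $w>0$ for $r>r_h$.
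\end{theorem}

We call such a black hole a \emph{ground state}. The proof occupies this subsection and the next.

\medskip\noindent{\it A bounded minimizer.}
Apply Lemma \ref{L2} to a minimizing sequence. By (\ref{layer}), some $(R_\xi,\phi)$ is a minimizer; call it $(R,\phi)$. It has $N\geq0$ by (\ref{N}). By (\ref{cmp}), a modification which increases neither $K$ nor $U$ gives another minimizer. We make two such modifications.

First, project both $u$ and $w^2$ onto the interval $[\min(0,u_0),\bar u]$, taking $w\geq0$. None of $|q|,|w|,|H|,|w'|,|H'|$ increases.

Second, where $Z>\bar z^2$, multiply $(z,H)$ by $\bar z^2/Z$. This is an inversion of the hyperbolic plane, so it preserves
\[
K_\psi+K_H=\frac{3r^2}{8z^2}\Big(z'^2+\frac43\kappa H'^2\Big).
\]
It lowers $K_w$. It also lowers $U$ by (\ref{D}), because $3z^2>4\kappa H^2$ along the whole ray through $(z,H)$.

We may therefore assume (\ref{box}) and $w\geq0$. In particular $V$ is bounded. If $N$ has zeros in $(R,\infty)$, move $R$ to the last one, which leaves $M$ unchanged. Now $N>0$ on $(R,\infty)$. Compactly supported variations in (\ref{cmp}) give (\ref{ep})--(\ref{eH}), so the fields are smooth there. Since (\ref{ew}) can be read as a linear equation for $w\geq0$, either $w>0$ or $w\equiv0$.

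We have $f>0$ and $f(R+)=0$, and $\mu$ is nondecreasing by (\ref{id}). Hence $\mu>0$ on $(R,\infty)$, and $\mu_R:=\mu(R+)\geq0$. The case $\mu_R=0$ is excluded in Section 3.3.

\medskip\noindent{\it The horizon when $\mu_R>0$.}
In this case $f\geq2\mu_Rr^{-2}\int_R^r\sigma$, while $\sigma rN\le\int_R^r\sigma$. Dividing gives $\sigma\geq2\mu_R/r$. So $K$ is integrable up to $R$, and $\phi$ is continuous there. By (\ref{N}),
\[
\frac{N}{r-R}\to\frac{1-2U(R)}{R},
\]
and this limit is positive by the lower bound on $f$.

The momenta $\sigma N\partial_{\phi'}K$ have integrable derivatives, so they have limits at $R$. The limits vanish because $\phi'\in L^2$. Thus
\[
\frac{\sigma N}{r-R}\,\partial_{\phi'}K=\frac1{r-R}\int_R^r\sigma\big(N\partial_\phi K+\partial_\phi U\big)dr .
\]
The right side is continuous up to $R$, so $\phi\in C^1$. Averaging over $[R,r]$ maps both $C^j$ and $(r-R)C^{j-1}$ into $C^j$. If $\phi\in C^j$, it follows that $\sigma$, $N/(r-R)$ and the right side are $C^j$, and so $\phi\in C^{j+1}$. Hence the horizon is smooth and nonextremal.

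Finally, if $R>r_h$, extend $\phi$ inwards as a constant. Since $\partial_RM=\sigma(\frac12-U)>0$ at $R$, this lowers the mass. So $R=r_h$.

\subsection{The absence of an extremal horizon}

Suppose that $\mu_R=0$. We show that the minimizer would approach an $AdS_2$ throat with a mode below the Breitenlohner-Freedman bound \cite{BF}, and that this mode lowers the mass. Below, $C$ denotes various constants.

\medskip\noindent{\it The throat.}
By (\ref{id}), $P'\le C$. Since also $\mu>0$, the limit $P(R+)$ exists in $[-\frac12,\infty]$. From $N>0$ we have $\int_R^r2\sigma U\le\int_R^r\sigma$, and so
\[
\mu\le\int_R^r\sigma(2P+4U)\,dr\le\int_R^r\sigma(2P+2)\,dr .
\]
If $P(R+)>-\frac12$, the last integrand is at most $C\mu$ near $R$. Gronwall's inequality would then give $\mu=0$ there, which is false. Hence $P\to-\frac12$.

We now use variables of the type introduced in \cite{BFM}. Let $\nu=\sqrt N$ and $d\tau=dr/(r\nu)$, with a dot for $d/d\tau$. Let $\gamma=\dot f/2f>0$, $k=\gamma+\nu$ and
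\[
T=NK=\tfrac12{\cal G}(\dot\phi,\dot\phi),\qquad {\cal G}={\rm diag}\big(1,\;2\kappa z/r^2,\;\kappa/z^2\big).
\]
The equations become
\begin{gather}
2\gamma\nu=1-N+2P,\quad \dot\nu=\gamma\nu-2T,\quad \dot k=2V-2N(K_\psi+K_H)-\gamma^2,\label{t1}\\
({\cal G}\dot\phi)^{\textstyle\cdot}+k\,{\cal G}\dot\phi=\partial_\phi(T+U).\label{t2}
\end{gather}
As $r\to R$ we have $\gamma\nu\to0$ and $k\sqrt f=\mu/r+\sigma N\to0$. Moreover
\[
(fk^2)^{\textstyle\cdot}\le2fk(2V+\gamma\nu)\le C(r^2f)^{\textstyle\cdot}.
\]
Integrating shows that $k$ is bounded near $R$. Since $\ln f\to-\infty$, the point $R$ lies at $\tau=-\infty$.

By (\ref{t1}), $\int_{\tau-1}^\tau T\to0$ as $\tau\to-\infty$. So $U=T-P$ tends to $\frac12$ in the mean on unit intervals. Average the $\psi$ component of (\ref{t2}) against translates of a fixed bump function. This shows that the average of
\[
3U_n+U_w-2U_H=5U_n+3U_w-2U
\]
tends to zero, so the average of $V$ stays away from zero. Now $V\le Cz$, and the oscillation of $\psi$ on unit intervals tends to zero. Therefore $z$ is bounded away from zero, and $\phi$ stays in a compact set.

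It follows that $T=P+U$ is bounded. By (\ref{t1}) and (\ref{t2}), so are the second and third derivatives of $\phi$. Consequently
\[
\dot\phi\to0,\qquad\ddot\phi\to0,\qquad U\to\tfrac12,\qquad\partial_\phi U\to0 .
\]
Choose $\tau_j\to-\infty$ such that $\nu\le\nu_j:=\nu(\tau_j)$ on $(-\infty,\tau_j]$, and such that $\phi(\tau_j)\to\phi_*$. Any limit of the translates $k(\tau_j+x)$ is a bounded nonnegative solution of $\dot k=2V(R,\phi_*)-k^2$ on the whole line. So these translates converge locally in $C^1$ to the constant $k_*=\sqrt{2V(R,\phi_*)}\in(0,1]$.

\medskip\noindent{\it The critical point.}
The point $\phi_*$ is a critical point, with value $\frac12$, of
\[
U(R,\cdot)=\frac{c^2}{8b^2}+\frac{\kappa q^2}{2b^2}+\frac{\kappa w^2h^2}{c^2}.
\]
The $\psi$ equation gives $3U_n+U_w=2U_H$. So $wh\neq0$, $U_w\le2U_H$ and $U_n\le\frac15$. With $y=w^2$, the other two equations give
\[
h=2y,\qquad q=3y-1<0,\qquad \frac{c^2}{b^2}=\frac{4y^2}{1-3y}.
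\]
The two inequalities now read $1-3y\le4y$ and $5y^2\le2-6y$. Hence $\frac17\le y<0.28$.

Vary $h$ at fixed $\psi$ and $q$. The second derivative of $U$ along this curve is $-6\kappa y/c^2$. The squared ${\cal G}$-length of its tangent is
\[
\frac{\kappa}{c^2}+\frac{\kappa}{2yb^2}=\frac{\kappa}{c^2}\,\frac{1-y}{1-3y}.
\]
Thus ${\cal H}={\cal G}^{-1}\partial^2_\phi U$ at $(R,\phi_*)$ has a unit eigenvector ${\bf e}$ with eigenvalue $-\omega$, where
\begin{equation}\label{BF}
\omega\geq\frac{6y(1-3y)}{1-y}>6y(1-3y)>\frac14\geq\frac{k_*^2}4 .
\end{equation}
Here $6y(1-3y)$ is concave, so it suffices to check the endpoints $\frac17$ and $0.28$.

\medskip\noindent{\it The approach to the critical point.}
To control the back-reaction of this mode on $\sigma$, we need the component of $\dot\phi$ along ${\bf e}$ to be small. For $x\le0$ set $v_j(x)=\nu_j^{-1/2}\dot\phi(\tau_j+x)$. The equation for $\dot\nu$ gives
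\[
\int_{x-1}^x|v_j|^2\le C,\qquad \nu_je^{Cx}\le\nu(\tau_j+x)\le\nu_j ,
\]
with $C$ independent of $x$ and $j$. Differentiating (\ref{t2}) and using $\dot r=r\nu$, we obtain
\[
\ddot v_j+k_*\dot v_j={\cal H}v_j+o(1)\big(1+|v_j|+|\dot v_j|\big)
\]
on compact intervals. By interpolation, the $v_j$ are locally bounded in $C^2$. A subsequence converges in $C^1_{\rm loc}$ to a solution of $\ddot v+k_*\dot v={\cal H}v$ with $\int_{x-1}^x|v|^2\le C$.

By (\ref{BF}), the component of $v$ along ${\bf e}$ is $e^{-k_*x/2}$ times a sinusoid. It must vanish, since otherwise it would grow as $x\to-\infty$. Using (\ref{t2}) once more, we find on compact $x$-intervals that
\begin{equation}\label{small}
T=O(\nu_j),\qquad {\cal G}({\bf e},\dot\phi)=o(\nu_j^{1/2}),\qquad\partial_{\bf e}U=o(\nu_j^{1/2}).
\end{equation}

\medskip\noindent{\it The second variation.}
Let $\tilde\phi=\phi+\epsilon\,\eta(\tau-\tau_j){\bf e}$, with $\eta\in C_c^\infty(-\infty,0)$. Writing $\tilde T=N\tilde K$, equation (\ref{cmp}) becomes
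\[
\tilde M-M=\int r\sqrt f\,\exp\Big(-\int_\tau^\infty\frac{2(\tilde T-T)}{\nu}\Big)\big(\tilde T-T+\tilde U-U\big)\,d\tau .
\]
By (\ref{small}), the coefficients of $\epsilon$ in $\tilde T$ and $\tilde U$ are $o(\nu_j^{1/2})$. The coefficient of $\epsilon$ in the exponent is therefore $o(\nu_j^{-1/2})$, and the cross term tends to zero. So the coefficient of $\epsilon^2$ in $\tilde M$, divided by $(r\sqrt f)(\tau_j)$, tends to
\[
\frac12\int e^{k_*x}(\dot\eta^2-\omega\eta^2)\,dx=\frac12\int\Big[\dot\eta_0^2+\Big(\frac{k_*^2}4-\omega\Big)\eta_0^2\Big]dx,\qquad \eta_0=e^{k_*x/2}\eta .
\]
By (\ref{BF}), this is negative for a sufficiently wide bump $\eta_0$. This contradicts minimality, and Theorem \ref{T1} is proved.\hfill$\Box$

\medskip
The same argument applies to the system (\ref{emd}), with two simplifications. Every minimizer has $\chi\le0$, since otherwise $\min(\chi,0)$ has strictly lower mass. The case $\mu_R=0$ ends at the averaging step, which gives both $U\to\frac12$ and $U\to0$ in the mean. So every minimizer is a black hole with $R=r_h$. By Section 2.3, the configurations of (\ref{emd}) therefore satisfy
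\begin{equation}\label{pen}
M(R,\chi)\geq M_\lambda(Q,R),
\end{equation}
with equality only for the solution (\ref{gm}).

\subsection{Ground states with hair}

For $2nH_0<1$, put
\[
M_0=M_{\sqrt3}(n,r_h),\qquad E_0=\frac{|1-u_0^2|}{4n}=|H_0|(1-nH_0).
\]

\begin{theorem}\label{T2}
(i) Let $2nH_0<1$. Every ground state is hairy if
\begin{equation}\label{crit}
M_0+\kappa E_0<M_{\sqrt3}\Big(\sqrt{n^2+\kappa u_0^2},\,r_h\Big).
\end{equation}
In particular, this is the case if
\begin{equation}\label{crit2}
\sqrt{r_h^2+6n^2}+\sqrt{r_h^2+6n^2+6\kappa(1-2nH_0)^2}<\frac{(1-2nH_0)^2}{|H_0|(1-nH_0)} .
\end{equation}
(ii) If $\frac12r_h+\kappa|H_0|<M_{1/\sqrt3}(\sqrt\kappa,r_h)$, every ground state is hairy for all sufficiently small $n$. In particular, this is the case if $r_h|H_0|+2\alpha^2\le\sqrt3\,\alpha$.
\end{theorem}

\begin{proof}
We first construct a trial field. On the vacuum background (\ref{vac}), consider the duality equations
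\begin{equation}\label{sd}
w_s=\mp\frac{wh}{c},\qquad h_s=\mp\frac{cq}{b^2},
\end{equation}
with the upper sign for $H_0>0$. (For instantons on Taub-NUT space itself, see \cite{PY}.) Their solutions have ${\cal E}=\mp{\cal C}_s$. The region $0\le w,h\le1$ is forward invariant for the upper sign, and the region $0\le w\le1$, $h\le0$ for the lower sign. Since $\int c\,ds/b^2<\infty$, the limit $h(\infty)$ exists and depends continuously on the horizon data.

Move the horizon data $(w,h)$ along straight segments from $(1,0)$ to $(0,0)$, and then to $(0,h_0)$. At the start $h(\infty)=0$, and at the end $h(\infty)/h_0\geq1$. So for some data $h(\infty)=h_0$, and then $w$ decays exponentially. Along this path ${\cal C}(r_h)$ lies between $1$ and $u_0^2$, which gives
\[
\int{\cal E}\,ds\le|1-u_0^2|.
\]
Together with the vacuum dilaton, this field is a configuration. Apply (\ref{cmp}) with the vacuum solution as reference. Using (\ref{en}), $\tilde\sigma\le\sigma$ and $\Lambda\le1$, we get
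\begin{equation}\label{up}
M_{\rm ground}\le M_{\rm trial}\le M_0+\kappa E_0 .
\end{equation}

Next, consider a black hole with $w\equiv0$. Then $2r^2U=X+Y$, where $X=n^2z^3$ and $Y=\kappa zu^2$. Define $\chi$ by $X+Y=Q^2e^{2\sqrt3\chi}$, with $Q^2=n^2+\kappa u_0^2$. By the Cauchy-Schwarz inequality,
\[
(X'+Y')^2\le\Big[\frac43(3X+Y)^2+16XY\Big]\frac{2K}{r^2}\le12(X+Y)^2\,\frac{2K}{r^2}.
\]
So $\frac12r^2\chi'^2\le K$, and (\ref{cmp}) with (\ref{pen}) gives $M\geq M_{\sqrt3}(Q,r_h)$. Under (\ref{crit}) this exceeds the bound (\ref{up}), so the black hole is not a ground state. Integrating (\ref{gm2}) shows that (\ref{crit2}) implies (\ref{crit}).

For (ii), suppose there are abelian ground states along a sequence $n_j\to0$. By (\ref{up}), we may assume their masses tend to some $M_*\le\frac12r_h+\kappa|H_0|$. The $H_j$ are locally bounded on $(R_0,\infty)$, so $u_j\to1$. Lemma \ref{L2} then applies with $K=K_\psi$ and $U=\kappa z/2r^2$. This is the system (\ref{emd}) with $\lambda=1/\sqrt3$ and $Q^2=\kappa$. Now (\ref{layer}) and (\ref{pen}) give $M_*\geq M_{1/\sqrt3}(\sqrt\kappa,r_h)$, a contradiction. The last claim follows from (\ref{gm2}).
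\end{proof}

To compare with \cite{BR}, take $|H_0|=1$ and $r_h=0.3$.
\begin{itemize}
\item For $\alpha=0.1$ and $H_0=1$, condition (\ref{crit2}) holds for $0<n\le0.07$: its left side is below $0.77$ and its right side is above $0.79$. The numerical branch ends at $n\simeq0.138$.
\item For $\alpha=0.5$, part (ii) applies, since $0.8<\sqrt3/2$.
\item For $\alpha=0.1$ and $H_0=-1$, condition (\ref{crit2}) holds for $0<n\le\frac12$. Its left side is convex in $n$ and its right side is at least $(8+32n)/9$, so it suffices to check the endpoints.
\end{itemize}
The solutions with $H_0<0$ are not gauge copies of those with $H_0>0$. The coefficient of the $1/r^2$ magnetic field on the base sphere has gauge invariant magnitude $|u_0|/g$. Here $|u_0|>1$ for $H_0<0$, while $|u_0|<1$ for $0<2nH_0<1$.

\section{The domain of existence}

\begin{theorem}\label{T3}
Fix $n>0$ and $H_0\neq0$.

(i) If $2nH_0\geq1$, there is no hairy black hole for any $\kappa$ and $r_h$.

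(ii) If $2nH_0<1$, then for each sufficiently small $r_h$ there is $\kappa_0>0$ such that a hairy black hole exists for all $0<\kappa<\kappa_0$.
\end{theorem}

\subsection{The upper bound on $n$}

Suppose a hairy black hole has $h_0\geq1$. Lemma \ref{L1} gives $0\le h\le h_0$. The lapse is increasing, because $\sigma Nr^2(\ln\Lambda)'$ equals $\mu(r_h)>0$ on the horizon, and (\ref{ep}), (\ref{id}) give
\[
\big(\sigma Nr^2(\ln\Lambda)'\big)'=\tfrac43\sigma\big[N(K_w+K_H)+U_w+U_H\big]\geq0 .
\]

Put the horizon at $s=0$, and let $p_1=-cw_s$ and $p_2=b^2h_s/c$. Both vanish at $s=0$. The Yang-Mills equations are
\begin{equation}\label{p}
(\Lambda p_1)_s=-\Lambda w\Big(\frac{h^2}c+\frac{cq}{b^2}\Big),\qquad(\Lambda p_2)_s=\Lambda\Big(\frac{2w^2h}{c}+\frac{cq}{b^2}\Big).
\end{equation}
The deviations from duality, $\zeta_1=p_1-wh$ and $\zeta_2=p_2+q$, therefore satisfy
\begin{equation}\label{zeta}
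\zeta_{1,s}=\frac hc\zeta_1-\frac{cw}{b^2}\zeta_2-\frac{\Lambda_s}{\Lambda}p_1,\qquad
\zeta_{2,s}=\frac c{b^2}\zeta_2-\frac{2w}c\zeta_1-\frac{\Lambda_s}\Lambda p_2 .
\end{equation}
We determine the signs of these quantities at infinity and follow them inwards.

After a change of sign of $w$, we have $w>0$ and $p_1>0$ at large $s$. Let $v=h_0-h\geq0$. Since $v\to0$, we have $p_2(\infty)\geq0$. If $p_2(\infty)=0$, integrate (\ref{p}) twice from infinity, using $q\geq-v$. This gives $v(s)\le Cs^{-2}\sup_{[s,\infty)}v$, so $v=0$ at large $s$. That contradicts (\ref{p}), since $w\neq0$.

Hence $p_2$ and $\zeta_2$ are positive at large $s$. By (\ref{zeta}), $\zeta_1\exp(-\int h\,ds/c)$ is strictly decreasing there. It tends to zero, so $\zeta_1>0$ as well.

Let $(s_0,\infty)$ be the maximal interval on which $p_1,p_2,\zeta_1,\zeta_2$ are all positive. Then $w>0$ on $[s_0,\infty)$, and (\ref{zeta}) gives
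\[
\zeta_{1,s}\le\frac hc\,\zeta_1,\qquad \zeta_{2,s}\le\frac c{b^2}\,\zeta_2 .
\]
Thus $\zeta_1(s_0)>0$ and $\zeta_2(s_0)>0$, and so $p_1(s_0)=\zeta_1+wh>0$. It follows that $s_0>0$ and $p_2(s_0)=0$. Then $q(s_0)=\zeta_2(s_0)>0$, and by (\ref{p}) we have, just below $s_0$,
\[
w>0,\qquad q>0,\qquad p_1>0,\qquad p_2<0 .
\]
These signs persist as $s$ decreases. Indeed, while they hold, $w$, $h$, $q$, $\Lambda p_1$ and $-\Lambda p_2$ all increase inwards. This contradicts $p_1(0)=0$ and proves (i).\hfill$\Box$

\subsection{Sharpness of the bound}

Let $H_0<0$. By (\ref{gm2}), condition (\ref{crit}) holds for small $\kappa$ as soon as $(u_0^2-1)/4n<u_0^2/2r_+$, with $r_+$ that of the vacuum solution. This is true for small $r_h$, because $r_+\to2n$.

It remains to treat $0<h_0<1$. Here the ground state need not be hairy, so we look for a local minimum. We choose units with $2n=1$.

\medskip\noindent{\it An energy barrier.}
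On the background (\ref{vac}), let $r_a<r_1<r_b$ correspond to $\rho=\rho_h^{2/3},\rho_h^{1/2},\rho_h^{1/3}$. We claim that for small $r_h$ there is $\delta>0$ such that:
\begin{itemize}
\item[(a)] every field with $(w,h)\to(0,h_0)$ and $w(r_1)^2=\frac12$ satisfies
\[
\int_{r\geq r_a}\Lambda{\cal E}\,ds\geq1-u_0^2+\delta ;
\]
\item[(b)] the trial field of Section 3.4 has $w(r_1)^2>\frac12$.
\end{itemize}

As $r_h\to0$, we have $\Lambda\to1$ uniformly for $r\geq r_a$. On $[r_a,r_b]$, with $x=\ln\rho$,
\[
{\cal E}\,ds=(1+o(1))\big(2w_x^2+h_x^2+W\big)dx,\qquad W=2w^2h^2+q^2 .
\]
The $x$-lengths of $[r_a,r_1]$ and $[r_1,r_b]$ both tend to infinity. We may assume that the integral in (a) is at most $2$. Then each of the two intervals contains a point where $W=o(1)$. At such a point $(w,h)$ is close either to $(\pm1,0)$, where ${\cal C}=1$, or to $(0,1)$, where ${\cal C}=0$.

In case (a), ${\cal C}(r_1)=1-h+h^2\geq\frac34$. If the field at the outer point is close to $(0,1)$, the total variation of ${\cal C}$ between the two points is at least $1-o(1)$. This suffices because $u_0\neq0$. If it is close to $(\pm1,0)$, the region beyond that point contributes at least $1-u_0^2-o(1)$. In addition, $w^2$ crosses $[\frac12,\frac34]$ between $r_1$ and that point. Since $W$ has a positive lower bound in this range, the crossing costs a fixed positive amount. This proves (a).

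The trial field has $\int{\cal E}\,ds\le1$ and ${\cal C}\geq u_0^2$ everywhere, so at its outer point it is close to $(1,0)$. Its $w$ is nonincreasing, and (b) follows.

\medskip\noindent{\it The local minimum.}
Fix such an $r_h$. Minimize $M$ over configurations with $r_h\le R<r_1$ and $w(r_1)^2\geq\frac12$. By (b), the infimum is at most $M_0+\kappa E_0$.

Every configuration has $M(R,\phi)\geq M_{\sqrt3}(n,R)$. This follows from (\ref{pen}) and Lemma \ref{L2}, applied to a constant sequence with $K=K_\psi$ and $U=U_n$. For small $\kappa$, a mass close to or below $M_0+\kappa E_0$ therefore forces $R<r_a$. So the outward moves of $R$ in Sections 3.1 and 3.2 stay within the constrained class. The constraint also survives locally uniform limits. Hence a constrained minimizer exists, and it has $N\geq0$.

If it has $w(r_1)^2>\frac12$, all the modifications and variations in Sections 3.2 and 3.3 are admissible. They produce a black hole with horizon radius $r_h$ and $w(r_1)\neq0$, as required.

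Suppose instead that minimizers have $w_j(r_1)^2=\frac12$ along a sequence $\kappa_j\to0$. Their masses tend to $M_0$. Apply Lemma \ref{L2} with $K=K_\psi$ and $U=U_n$, evaluated on a limit of the $\psi_j$. By (\ref{layer}) and the equality case of (\ref{pen}), $R_\xi=r_h$ for almost all $\xi$, and the limit is the vacuum black hole. In particular $\vartheta\equiv1$. So $\psi_j$ and $\sigma_j$ converge to their vacuum values, uniformly on $[r_a,\infty)$.

By (\ref{N}) and Fatou's lemma, $\limsup m_j\le m_{\rm vac}$. This holds uniformly on $[r_a,\infty)$, since the $m_j$ are monotone and $m_j(\infty)\to M_0$. Thus $N_j\geq(1-o(1))N_{\rm vac}$ there.

Now use (\ref{cmp}) for the $j$th minimizer, with $\tilde K=K_\psi$ and $\tilde U=U_n$. Then $\tilde\sigma\geq\sigma_j$ and $\tilde M\geq M_0$. By (\ref{en}) and (a),
\[
M_j-M_0\geq(1-o(1))\,\frac{\kappa_j}{4n}\,(1-u_0^2+\delta)>\kappa_jE_0
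\]
for large $j$. This contradiction completes the proof of Theorem \ref{T3}.\hfill$\Box$

\subsection{The maximal horizon radius}

\begin{theorem}\label{T4}
With $\bar u,\bar z$ as in Lemma \ref{L1}, let $B=n^2\bar z^3+\frac43\kappa\bar z\bar u^2$. Every hairy black hole satisfies
\begin{equation}\label{rmax}
r_h\le\max\Big\{\sqrt{2B},\ \frac{\bar z}{|H_0|}\Big(\sqrt{2B/\kappa}+\sqrt{\bar z\bar u}\Big)\Big\}.
\end{equation}
The right side depends only on $\kappa$, $n$ and $H_0$.
\end{theorem}

\begin{proof}
Write $\sigma_h=\sigma(r_h)$. Equation (\ref{M}) and $\mu(\infty)=M$ give two expressions for the mass:
\[
\frac{\sigma_hr_h}2+\int\sigma(K+U)=\sigma_hr_h\Big(\frac12-U(r_h)\Big)+2\int\sigma(V+NK_w).
\]
Hence $\int\sigma K\le\int\sigma(V+2NK_w)$. Multiplying (\ref{ew}) by $\kappa w$ and integrating gives $\int\sigma NK_w\le-\kappa\int\sigma zw^2q/r^2$. Moreover
\[
\tfrac12q^2-2w^2q=\tfrac12(u-w^2)(u+3w^2)\le\tfrac23u^2 ,
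\]
and $0\le u\le\bar u$ by Lemma \ref{L1} and Theorem \ref{T3}. We conclude that
\[
\int\sigma K\le\frac{B}{2r_h},\qquad 1-\sigma_h=\int\frac{2\sigma K}{r}\le\frac B{r_h^2}.
\]
If $r_h^2\geq2B$, then $\sigma\geq\frac12$ and $\int K\le B/r_h$. By the Cauchy-Schwarz inequality, $|H-H_0|\le\bar z\sqrt{2B/\kappa}/r_h$ everywhere. At the maximum of $w^2$, equation (\ref{ew}) gives $H^2\le\bar z^3\bar u/r_h^2$. Together these give (\ref{rmax}).
\end{proof}

\section{Further remarks}

We have shown that squashed Kaluza-Klein black holes with SU(2) hair exist, and that the set of nonzero values of $2nH_0$ which they attain is exactly $(-\infty,0)\cup(0,1)$. The ground states of Theorem \ref{T1} are obtained without expanding in any parameter. They also give a Penrose-type inequality: time-symmetric data of the form considered here, outside a minimal surface at $r\geq r_h$, have at least the ground state mass.

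The contrast with the $d=4$ monopoles of \cite{LNW} has a simple origin. In four dimensions a minimizing sequence can end on an abelian extremal throat. Here the dilaton equation forbids such a throat, and the nonabelian throats all violate the Breitenlohner-Freedman bound.

Several features found numerically in \cite{BR} remain unproved. We have not constructed the higher mass branch or the particle-like solutions at $r_h=0$. We have no uniqueness theorem identifying our solutions with the numerical ones. The bound $2nH_0<1$ is optimal over all couplings and radii, but it does not locate the end of a branch at fixed $\alpha$ and $r_h$, and we do not expect (\ref{rmax}) to be sharp. Stability under perturbations outside the ansatz is also open.

\end{document}
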